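\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumpt}[thm]{Assumption}
\newtheorem*{conj*}{Conjecture}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{con}[thm]{Construction}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\Tor}{Tor}

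\title{Galois cohomology is not universally Koszul}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be a prime and $K$ a field containing a primitive $p^{\text{th}}$ root of unity. Min\'a\v{c}, Palaisti, Pasini and T\^an proposed that the algebra $\rmH^\bullet(G_K,\FF_p)$ is universally Koszul, that is, that every ideal generated in degree $1$ has a linear resolution. We show that for arbitrary fields this is false, at every prime. It fails for $\CC(x,y,z)$, and more generally for every function field of transcendence degree at least $3$ over a perfect field. For odd $p$, a finitely generated field has universally Koszul cohomology if and only if it is finite or global.

In transcendence degree at least $5$ we show more: no ideal generated by a subspace of $\rmH^1(G_K,\FF_p)$ of finite dimension at least $2$ (at least $3$ if $p=2$) is even quadratic. Hence there are no Koszul flags and no commutative PBW bases. The proofs rest on an exact sequence relating one graded homology group to the specialization of relations between symbols.
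\end{abstract}

\maketitle

\section{Introduction}

\subsection{Koszul properties of Galois cohomology}
Fix a prime $p$. The following convention is in force throughout.

\begin{assumpt}
All fields have characteristic $\neq p$ and contain a primitive $p^{\text{th}}$ root of unity $\zeta$. All discrete valuations have residue characteristic $\neq p$.
\end{assumpt}

For a field $K$ we write $A(K):=K^M_\bullet(K)/p$. By the norm residue isomorphism theorem \cite{Voe}, this algebra is isomorphic to $\rmH^\bullet(G_K,\FF_p)$, and also to the cohomology algebra of the maximal pro-$p$ Galois group $G_K(p)$.

Positselski conjectured that $A(K)$ is Koszul. His Module Koszulity Conjecture~2 says that every ideal generated by \emph{one} element of $A_1(K)$ has a linear resolution. In \cite{Pos} he proved both statements for local and global fields (the second under a mild condition if $p=2$) by constructing commutative PBW bases.

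Following Conca \cite{Con}, a graded algebra generated in degree $1$ is called \emph{universally Koszul} if \emph{all} ideals generated in degree $1$ have linear resolutions. The next statement would thus contain both conjectures above.

\begin{conj*}[Universal Koszulity]
For every field $K$ the algebra $A(K)$ is universally Koszul.
\end{conj*}

Min\'a\v{c}, Palaisti, Pasini and T\^an \cite{MPPT} put universal Koszulity forward as the right strengthening of the Bloch--Kato conjecture. Their formal conjecture assumes that $G_K(p)$ is finitely generated, and directly after it they raise the extension to infinitely generated groups. The unrestricted form above is the one recorded by Blumer and Quadrelli in \cite[Section 1.3]{BQ}. For the infinitely generated case, Palaisti \cite{Pal1} introduced a variant: an algebra is \emph{asymptotically universally Koszul} if it is a directed union of finitely generated universally Koszul subalgebras.

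As far as we know, the published results on Galois groups have all been positive. They concern groups of elementary type \cite{MPPT}, groups with at most two relations \cite{Qua}, right-angled Artin Galois groups \cite{CQ,SZ}, and certain composita \cite{Pal2}.

\subsection{Main results and structure of the paper}
We disprove the conjecture in its unrestricted form. Our approach formally resembles Feuerpfeil's work on the Bogomolov--Positselski property \cite[Theorem A]{Feu}. He starts from a four-term exact sequence of graded modules, and ties a Galois-theoretic defect to a single homology group just off the linear strand. We do this for the presentation of an ideal $I\subseteq A(K)$ generated in degree $1$. The group that appears is $\rmH_{2,3}(A(K),A(K)/I)$, the space of minimal cubic relations of $I$.

The defect is the following. Let $W$ be a finite-dimensional $\FF_p$-vector space with a linear map $W\to A_1(F)$, and put
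\[
\cN(F):=\frac{\ker\bigl(W\otimes A_1(F)\to A_2(F)\bigr)}{\langle\, w\otimes a: wa=0\,\rangle}.
\]
We call $W$ \emph{unramified} at a discrete valuation $v$ if its image consists of classes of units. In that case there is a specialization map $\spe_v$ from $\cN(F)$ to the corresponding group of the residue field.

\begin{mainthm}\label{thm:A}
Let $A=A(K)$, let $W\subseteq A_1$ be a finite-dimensional subspace, and let $I=WA$. Let $v_1,\dots,v_m$ be distinct discrete valuations of $K$ at which $W$ is unramified, with residue fields $E_1,\dots,E_m$.
\begin{enumerate}
\item There is an exact sequence
\[
\rmH_{2,3}(A,A/I)\longrightarrow\bigoplus_{j=1}^m\coker\bigl(\spe_{v_j}:\cN(K)\to\cN(E_j)\bigr)\longrightarrow0 .
\]
\item If $I$ is quadratic and $W$ injects into $A_1(E_1)$, then the ideal generated by $W$ in $A(E_1)$ is quadratic.
\end{enumerate}
\end{mainthm}

Set $r_p:=2$ for odd $p$, and $r_2:=3$. Recall that global fields, and rational function fields over arbitrary fields, are Hilbertian.

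\begin{mainthm}\label{thm:B}
Let $K$ be a finitely generated separable extension of transcendence degree $m$ of a Hilbertian field $k_0$. Assume that $m\geq2$, or that $p$ is odd, $k_0$ is global and $m\geq1$. Then there is a subspace $W\subseteq A_1(K)$ of dimension $r_p$ such that
\[
\dim\rmH_{2,3}\bigl(A(K),A(K)/WA(K)\bigr)=\infty .
\]
In particular, $A(K)$ is neither universally Koszul nor a filtered colimit of universally Koszul algebras.
\end{mainthm}

This applies to all function fields of transcendence degree at least $3$ over a perfect field, and to $\QQ(\zeta)(x,y)$. For odd $p$ it also applies to $\QQ(\zeta)(x)$ and to $\FF_q(x,y)$. None of these fields has asymptotically universally Koszul cohomology. In slightly higher dimension, no choice of $W$ is needed.

\begin{mainthm}\label{thm:C}
Let $K$ be a finitely generated separable extension of transcendence degree $m$ of a Hilbertian field $k_0$. Assume that $m\geq4$, or that $p$ is odd, $k_0$ is global and $m\geq2$. Then for \emph{every} subspace $W\subseteq A_1(K)$ with $r_p\leq\dim W<\infty$ the ideal $WA(K)$ is not quadratic.
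\end{mainthm}

For these fields there is therefore no Koszul flag, and no commutative PBW basis of the kind used in \cite{Pos} (Corollary~\ref{cor:PBW}). At odd primes we get a complete answer for finitely generated fields.

\begin{maincor}\label{cor:D}
Let $p$ be odd and $K$ a finitely generated field. Then $A(K)$ is universally Koszul if and only if $K$ is finite or global.
\end{maincor}

The group $\cN(F)$ is classical. For $p=2$ it is the first homology of Tignol's complex of a multiquadratic extension \cite{Tig}. Shapiro, Tignol and Wadsworth \cite{STW} showed that it can be non-zero when $\dim W=3$; see \cite{BR,Xu} for recent constructions. For odd $p$, its non-vanishing over global fields underlies the common slot counterexample \cite{Slot}, and is an instance of the failure of the multinorm principle studied in \cite{BLP}.

Non-vanishing of $\cN(F)$ does not contradict universal Koszulity, as global fields show. What is new here is Theorem~\ref{thm:A}, together with the construction of classes in $\cN$ of a residue field that do not lift.

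Section~\ref{sec:prelim} fixes notation, and Theorem~\ref{thm:A} is proven in Section~\ref{sec:A}. In Section~\ref{sec:classes} we construct classes in $\cN$ that do not descend to a given subfield. Section~\ref{sec:BC} deduces the remaining results.

\section{Graded homology and Milnor \texorpdfstring{$K$}{K}-theory}\label{sec:prelim}

\subsection{Syzygies of linear ideals}
Let $A$ be a connected graded-commutative $\FF_p$-algebra generated in degree $1$, not necessarily of finite type. For a graded right module $M$ we write $\rmH_{i,j}(A,M):=\Tor^A_{i,j}(M,\FF_p)$ and $M(k)_i:=M_{i+k}$.

An ideal $I$ generated in degree $1$ has a \emph{linear resolution} if $\rmH_{i,j}(A,I)=0$ for $j\neq i+1$. It is \emph{quadratic} if this holds for $i=1$; see \cite[Chapters 1 and 2]{PP}.

For $W\subseteq A_1$ and $I=WA$, multiplication gives an exact sequence
\begin{equation}\label{eq:four}
0\to Z(-1)\to W\otimes A(-1)\to A\to A/I\to0,
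\end{equation}
where $Z_n:=\ker(W\otimes A_n\to A_{n+1})$.

\begin{lem}\label{lem:H23}
For $n\geq1$ one has
\[
\rmH_{2,n+1}(A,A/I)\cong\rmH_{1,n+1}(A,I)\cong Z_n/Z_{n-1}A_1 .
\]
In particular, $I$ is quadratic if and only if $Z$ is generated by $Z_1$.
\end{lem}
\begin{proof}
The two middle terms of \eqref{eq:four} are free. Hence $\rmH_2(A,A/I)\cong\rmH_1(A,I)$, and this is the kernel of $\rmH_0(A,Z(-1))\to W(-1)$. The latter map is zero because $Z_0=0$.
\end{proof}

\subsection{Residues and norms}
We use the following standard facts; see \cite{Mil}, \cite[Chapter I]{BT} and \cite[Chapter 7]{GS}. We often use the same letter for an element of $F^\times$ and its class in $A_1(F)$. The group $A_1(F)$ is written additively.

Let $v$ be a discrete valuation of $F$ with uniformizer $\pi$ and residue field $E$. Every $\alpha\in A(F)$ can be written as $\alpha_0+\alpha_1\{\pi\}$, with $\alpha_0,\alpha_1$ in the subring generated by the units. Setting $\rho_\pi(\alpha):=\bar\alpha_0$ and $\partial_v(\alpha):=\bar\alpha_1$ defines a ring homomorphism $\rho_\pi:A(F)\to A(E)$ and the residue map $\partial_v$. One has $\partial_v(w\alpha)=\bar w\,\partial_v(\alpha)$ for every unit $w$. From $\{\pi,\pi\}=\{-1,\pi\}$ one gets, for $a\in A_1(F)$,
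\begin{equation}\label{eq:product}
\partial_v(\alpha a)=v(a)\rho_\pi(\alpha)+\partial_v(\alpha)\bigl(v(a)\{-1\}-\rho_\pi(a)\bigr).
\end{equation}

\begin{itemize}
\item[(M1)] If $v$ is henselian, then lifting units defines a ring homomorphism $A(E)\to A(F)$, which is a section of $\rho_\pi$.
\item[(M2)] For a finite extension $F'/F$ there is an $A(F)$-linear norm $\cores:A(F')\to A(F)$ with $\cores\circ\res=[F':F]$. If $F'/F$ is separable, then $\partial_v\circ\cores=\sum_{v'\mid v}\cores\circ\,\partial_{v'}$.
\item[(M3)] An element of $A(k(t))$ is zero if it is killed by $\rho_{1/t}$ and by the residues at all closed points of $\mathbb{A}^1_k$.
\end{itemize}

We also use Hilbert irreducibility in the following form \cite[Corollary 12.2.3]{FJ}.

\begin{itemize}
\item[(H)] Let $k$ be Hilbertian and $E/k$ finite separable. Let $g\in E[T_1,\dots,T_e,Y]$ be irreducible, and monic and separable in $Y$. Then the set of $\theta\in k^e$ for which $g(\theta,Y)$ is irreducible over $E$ is Zariski dense. In particular, $E$ is Hilbertian.
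\end{itemize}

\subsection{The group \texorpdfstring{$\cN$}{N}}
Let $W\to A_1(F)$ be a linear map from a finite-dimensional space. It need not be injective. Put
\[
Z_n(F):=\ker\bigl(W\otimes A_n(F)\to A_{n+1}(F)\bigr),
\]
and let $D(F)\subseteq Z_1(F)$ be the span of the tensors $w\otimes a$ with $wa=0$. Thus $\cN(F)=Z_1(F)/D(F)$. Note that
\begin{equation}\label{eq:Z0}
Z_0(F)A_1(F)\subseteq D(F).
\end{equation}
Consequently $\cN(F)$ does not change if we replace $W$ by its image.

Extensions of $F$ inherit a map from $W$. Restrictions and norms, applied to the second tensor factor, preserve $Z$ and $D$.

If $W$ is unramified at $v$, then the residue field $E$ inherits a map $W\to A_1(E)$. Both $\rho_\pi$ and $\partial_v$ send $Z(F)$ to $Z(E)$, and $\rho_\pi$ sends $D(F)$ to $D(E)$. Changing $\pi$ changes $\rho_\pi(\xi)$, for $\xi\in Z_1(F)$, by an element of $\partial_v(\xi)A_1(E)$. By \eqref{eq:Z0} we obtain a well-defined map
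\[
\spe_v:\cN(F)\to\cN(E).
\]

\begin{lem}\label{lem:homotopy}
For every linear map $W\to A_1(k)$, the restriction $\cN(k)\to\cN(k(t))$ is surjective.
\end{lem}
\begin{proof}
Let $\xi\in Z_1(k(t))$. For a monic irreducible $P\in k[t]$ put $w_P:=\partial_P\xi\in W$. This element vanishes in $A_1(k[t]/(P))$, so $w_P\{P\}=0$ by (M3). Hence $\sum_Pw_P\otimes P$ lies in $D(k(t))$. The difference $\xi-\sum_Pw_P\otimes P$ has no residues on $\mathbb{A}^1_k$, so it lies in $W\otimes A_1(k)$. It lies in $Z_1(k)$ because $A(k)\to A(k(t))$ is injective.
\end{proof}

\section{The proof of Theorem~\ref{thm:A}}\label{sec:A}

A syzygy over the residue field need not be a specialization. The point is that it is always a residue. The proof is a transfer argument in the style of Bass and Tate \cite{BT}.

\begin{lem}\label{lem:residue}
In the situation of Theorem~\ref{thm:A}, the map
\[
(\partial_{v_j})_j:Z_{n+1}(K)\to\bigoplus_{j=1}^m Z_n(E_j)
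\]
is surjective for all $n\geq0$.
\end{lem}
\begin{proof}
By symmetry it suffices to hit $(\xi,0,\dots,0)$ for $\xi\in Z_n(E_1)$. Let $K^h$ be the henselization of $K$ at $v_1$. The section in (M1) is compatible with the maps from $W$, so it carries $\xi$ to an element of $Z_n(K^h)$.

Milnor $K$-theory commutes with directed unions. So this element comes from some $\xi'\in Z_n(K')$, where $K'\subseteq K^h$ is finite and separable over $K$. Let $v'$ be the induced valuation of $K'$. Its residue field is $E_1$, we have $\partial_{v'}\xi'=0$, and $\xi'$ specializes to $\xi$.

By weak approximation there is $\pi\in K'$ with $v'(\pi)=1$ which is a unit with residue $1$ at every other extension $v''$ of $v_1,\dots,v_m$ to $K'$. By \eqref{eq:product}, $\partial_{v'}(\xi'\{\pi\})=\xi$ and $\partial_{v''}(\xi'\{\pi\})=0$. By (M2), the element $\cores_{K'/K}(\xi'\{\pi\})\in Z_{n+1}(K)$ has the required residues.
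\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
(1) By Lemma~\ref{lem:residue}, the residues induce a surjection
\[
Z_2(K)\to\bigoplus_j\coker(\spe_{v_j}).
\]
For $\xi\in Z_1(K)$ and $a\in A_1(K)$, formulas \eqref{eq:product} and \eqref{eq:Z0} give
\[
\partial_{v_j}(\xi a)=v_j(a)\spe_{v_j}(\xi)\qquad\text{in }\cN(E_j).
\]
So the surjection factors through $Z_2(K)/Z_1(K)A_1(K)$. This is $\rmH_{2,3}(A,A/I)$ by Lemma~\ref{lem:H23}.

(2) Let $Z'\subseteq Z(E_1)$ be the submodule generated by $Z_1(E_1)$, and let $\pi$ be a uniformizer of $v_1$. By Lemma~\ref{lem:H23}, $Z(K)$ is generated by $Z_1(K)$. Hence $\rho_\pi(Z(K))\subseteq Z'$. Moreover $\partial_{v_1}(Z_1(K))\subseteq Z_0(E_1)=0$. Induction on the degree, using \eqref{eq:product}, now shows that $\partial_{v_1}(Z(K))\subseteq Z'$. Lemma~\ref{lem:residue} gives $Z'=Z(E_1)$, and we conclude by Lemma~\ref{lem:H23}.
\end{proof}

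\begin{cor}\label{cor:line}
Let $W\subseteq A_1(k)$ be finite-dimensional. If $\cN(k)\to\cN(E)$ is not surjective for some finite separable extension $E/k$, then the ideal $WA(k(t))$ is not quadratic.
\end{cor}
\begin{proof}
The field $E$ is the residue field of a closed point $P$ of $\mathbb{A}^1_k$. By Lemma~\ref{lem:homotopy}, the image of $\spe_P$ is the image of $\cN(k)$. Apply Theorem~\ref{thm:A}(1).
\end{proof}

\section{Classes that do not descend}\label{sec:classes}

\subsection{Partial reciprocity laws}
All our invariants are partial sums in a reciprocity law. Suppose that $W=W_0\oplus\FF_pc$. For $\xi\in W\otimes A_1(F)$ define $u_\xi\in A_1(F)$ by the condition $\xi-c\otimes u_\xi\in W_0\otimes A_1(F)$.

\begin{lem}\label{lem:J}
Let $(\lambda_P)_{P\in\cP}$ be linear forms on $A_1(F)$, and let $(S_w)_{w\in W_0}$ be pairwise disjoint subsets of $\cP$. Assume:
\begin{enumerate}
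\item for each $x\in A_1(F)$, almost all $\lambda_P(x)$ vanish, and $\sum_P\lambda_P(x)=0$;
\item if $(c-w)x=0$ and $P\notin S_w$, then $\lambda_P(x)=0$.
\end{enumerate}
Then $J_w(\xi):=\sum_{P\in S_w}\lambda_P(u_\xi)$ defines a linear form on $\cN(F)$ for every $w\in W_0$.
\end{lem}
\begin{proof}
The space $D(F)$ is spanned by elements of $W_0\otimes A_1(F)$, for which $u_\xi=0$, and by elements $\xi=(c-w')\otimes x$ with $w'\in W_0$ and $(c-w')x=0$. For the latter $u_\xi=x$. By (2), $J_w(\xi)=0$ for $w\neq w'$, and $J_{w'}(\xi)=\sum_{P\in\cP}\lambda_P(x)$. This sum vanishes by (1).
\end{proof}

\subsection{Global fields}
Let $p$ be odd and $E$ a global field. We identify $A_2(E)$ with the $p$-torsion of the Brauer group \cite{Tat}, and write $(x,y)_v\in\FF_p$ for the Hilbert symbol. A class lies in $aA_1(E)$ if and only if it is split by $E(\sqrt[p]{a})$. By the Albert--Brauer--Hasse--Noether theorem we therefore have:
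\begin{equation}\label{eq:split}
\gamma\in aA_1(E)\iff\gamma_v=0\text{ at all places $v$ with $a=0$ in $A_1(E_v)$}.
\end{equation}
The invariants in the next proof are a variant of those behind \cite{Slot,BLP}.

\begin{prop}\label{prop:global}
Let $p$ be odd, $k$ a global field, and $W\subseteq A_1(k)$ a subspace with $2\leq\dim W<\infty$. Then there is a finite separable extension $E/k$ such that $\cN(k)\to\cN(E)$ is not surjective.
\end{prop}
\begin{proof}
We may replace $k$ by a finite separable extension, and $W$ by its image. Adjoining $p^{\text{th}}$ roots, we may thus assume that $W$ has a basis $a,c$.

The set $S$ of places $v$ at which $W$ injects into $A_1(k_v)$ is finite, because such places ramify in $k(\sqrt[p]{a},\sqrt[p]{c})$. By weak approximation there is $b\in A_1(k)\setminus W$ with $b=a$ in $A_1(k_v)$ for all $v\in S$. Replacing $k$ by $k(\sqrt[p]{b})$, we may assume that $S$ is empty. Now let $E:=k(\sqrt[p]{b'})$ for any $b'\in A_1(k)\setminus W$. Then $W$ injects into $A_1(E)$, and its image in every $A_1(E_v)$ has dimension at most $1$.

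Put $W_0:=\FF_pa$. Let $\cP$ be the set of places of $E$ with $a\neq0$ in $A_1(E_v)$, and let $\lambda_v:=(a,\cdot\,)_v$. The set $\cP$ is the disjoint union of the sets
\[
S_w:=\{v\in\cP: c=w\text{ in }A_1(E_v)\},\qquad w\in W_0 .
\]
Condition (1) of Lemma~\ref{lem:J} is Hilbert reciprocity. Condition (2) holds because, at $v\in\cP\setminus S_w$, the class $c-w$ is a non-zero multiple of $a$. So we have forms $J_w$ on $\cN(E)$.

These forms vanish on the image of $\cN(k)$. Indeed, let $u\in A_1(k)$, and let $v_0$ be a place of $k$ lying below a place in $S_w$. Every place $v\mid v_0$ either lies in $S_w$ or satisfies $(a,u)_v=0$. Hence the places over $v_0$ contribute $\sum_{v\mid v_0}(a,u)_v=[E:k]\,(a,u)_{v_0}=0$.

It remains to find a class on which some $J_w$ is non-zero. By Chebotarev's theorem there are places $v_i\in S_{ia}$ for $i=0,1,2$. Put $(n_0,n_1,n_2):=(1,-2,1)$. Choose an id\`ele $x$ with $(a,x)_{v_i}=n_i$ and with component $1$ at all other places. Then
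\[
\sum_v(a,x)_v=\sum_in_i=0,\qquad\sum_v(c,x)_v=\sum_iin_i=0 .
\]
So $x$ has trivial Artin symbol in $M:=E(\sqrt[p]{a},\sqrt[p]{c})$. By Artin reciprocity, $x$ is the product of some $u\in E^\times$ and the norm of an id\`ele of $M$. Therefore $(a,u)_v=(a,x)_v$ and $(c,u)_v=(c,x)_v$ for all $v$.

By \eqref{eq:split} we have $\{c,u\}+\{a,u'\}=0$ for some $u'\in E^\times$. The element $\xi:=c\otimes u+a\otimes u'$ lies in $Z_1(E)$, and $J_0(\xi)=n_0=1$.
\end{proof}

\subsection{An identity between symbols}
We return to an arbitrary prime $p$.

\begin{con}\label{con:data}
Let $k$ be an infinite field and $W_0\subseteq A_1(k)$ a subspace of dimension $r_p-1$. Choose $w_i\in k^\times$ and integers $n_i$ as follows:
\begin{itemize}
\item if $p$ is odd and $a$ spans $W_0$, take $(w_i)=(1,a,a^2)$ and $(n_i)=(1,-2,1)$;
\item if $p=2$ and $a,b$ span $W_0$, take $(w_i)=(1,a,b,ab)$ and $(n_i)=(1,-1,-1,1)$.
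\end{itemize}
In both cases the $w_i$ have distinct classes in $W_0$, the $n_i$ are prime to $p$, and
\[
\sum_in_i=0,\qquad\prod_iw_i^{n_i}=1 .
\]
Choose $s_i\in k^\times$ with distinct $p^{\text{th}}$ powers, and put
\[
u(s):=\prod_i(1-s/s_i)^{n_i}\in k(s)^\times .
\]
\end{con}

\begin{defn}
A pair $(\kappa,d)$, consisting of a field $\kappa\supseteq k$ and an element $d\in\kappa^\times$, is \emph{admissible} if the following hold, where $\delta:=\sqrt[p]{d}$:
\begin{itemize}
\item[(a)] $W_0$ injects into $A_1(\kappa)$, and $d$ is not a $p^{\text{th}}$ power in $\kappa$;
\item[(b)] $(s_i^p-d)/w_i$ is a $p^{\text{th}}$ power in $\kappa$ for each $i$;
\item[(c)] $u(\delta)$ is a $p^{\text{th}}$ power in $\kappa(\delta)$.
\end{itemize}
\end{defn}

\begin{lem}\label{lem:identity}
Let $(\kappa,d)$ be admissible and $f:=s^p-d$. Then in $A_2(\kappa(s))$ one has
\[
\{f,u\}=\sum_in_i\{w_i,s-s_i\}.
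\]
\end{lem}
\begin{proof}
We use (M3). The residues at $s=s_i$ agree by (b). By (a), $f$ is irreducible, and by (c) the left side has trivial residue at $f=0$. There are no other residues on the affine line. Both sides are killed by $\rho_{1/s}$, since $f$ and the $s-s_i$ are monic.
\end{proof}

\begin{lem}\label{lem:exist}
Put $k':=k(\sqrt[p]{W_0})$.
\begin{enumerate}
\item Let $d$ be an indeterminate. There is a finite separable extension $\kappa/k(d)$ contained in $k'(\!(d)\!)$ such that $(\kappa,d)$ is admissible and $A_1(k)\to A_1(\kappa)$ is injective.
\item If $k$ is Hilbertian, there is an admissible pair $(\kappa,d)$ with $\kappa/k$ finite separable and $d\in k$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Since $p$ is invertible in $k$, there are power series $y_i\in k[\![d]\!]$ and $z(\delta)\in k[\![\delta]\!]$ with
\[
y_i^p=1-d/s_i^p,\qquad z(\delta)^p=u(\delta).
\]
Write $z(\delta)=\sum_{j=0}^{p-1}z_j\delta^j$ with $z_j\in k[\![d]\!]$. Choose $\alpha_i\in k'$ with $\alpha_i^p=w_i$. Let $\kappa\subseteq k'(\!(d)\!)$ be generated over $k(d)$ by the $z_j$ and the $y_i/\alpha_i$. Then (b) and (c) hold. The element $d$ is not a $p^{\text{th}}$ power in $\kappa$, because it is a uniformizer of $k'(\!(d)\!)$.

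Over $k(\delta)$, the $z_j$ generate the same field as the $z(\zeta^j\delta)$. Thus $\kappa(\delta)$ is the Kummer extension of $k(\delta)$ obtained by adjoining $p^{\text{th}}$ roots of
\[
g_i:=(1-\delta^p/s_i^p)/w_i\qquad\text{and}\qquad h_j:=u(\zeta^j\delta),\quad 0\leq j<p .
\]
In particular, $\kappa/k(d)$ is finite and separable.

Suppose that $x\in k^\times$ is a $p^{\text{th}}$ power in $\kappa$. By Kummer theory,
\[
x\equiv\prod_ig_i^{m_i}\prod_jh_j^{l_j}\pmod{k(\delta)^{\times p}}
\]
for some integers $m_i,l_j$. Taking the order at $\delta=\zeta^{-j}s_i$ gives $m_i+n_il_j\equiv0\pmod p$ for all $i,j$. So all $l_j$ are congruent to a single $l$, and $m_i\equiv-ln_i$. Since $\prod_jh_j=\prod_i(w_ig_i)^{n_i}$, we obtain $x\equiv(\prod_iw_i^{n_i})^l=1$. Hence $x\in k^{\times p}$. This proves the injectivity, and with it (a).

(2) Start with the pair from (1), and let $L:=\kappa(\delta)k'$. By (H) there are infinitely many $d_0\in k$ such that the place $d=d_0$ of $k(d)$ is inert in $L$, with separable residue extension. Choose $d_0$ so that, in addition, $d$, $z(\delta)$ and the $y_i/\alpha_i$ are units and the $z_j$ are integral at this place. Let $\bar\kappa$ be the residue field of $\kappa$.

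Conditions (b) and (c) for $(\bar\kappa,d_0)$ follow by reduction. The place splits neither in $\kappa(\delta)$ nor in $\kappa(\sqrt[p]{w})$ for $0\neq w\in W_0$. This gives (a).
\end{proof}

\subsection{Two curves}
We use Lemma~\ref{lem:identity} twice: once on the line, and once on a curve where $f$ becomes constant modulo $p^{\text{th}}$ powers.

\begin{prop}\label{prop:line}
Let $k$ be Hilbertian, $W_0\subseteq A_1(k)$ a subspace of dimension $r_p-1$, and $f$ an indeterminate. Put $W:=W_0\oplus\FF_p\{f\}\subseteq A_1(k(f))$. Then there is a finite separable extension $E/k(f)$ such that $\cN(k(f))\to\cN(E)$ is not surjective.
\end{prop}
\begin{proof}
Take $(\kappa,d)$ as in Lemma~\ref{lem:exist}(2), and let $E:=\kappa(s)$, where $s^p-d=f$. We apply Lemma~\ref{lem:J} with $c=\{f\}$.

Let $\cP$ be the set of closed points of $\mathbb{P}^1_\kappa$ of degree prime to $p$, and let $\lambda_P:=\deg(P)\,v_P$. Condition (1) holds because principal divisors have degree $0$.

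The only zero of $f$ has degree $p$, and its only pole has order $p$. So $W$ is unramified at every $P\in\cP$. Let $S_w$ be the set of $P\in\cP$ with $c=w$ in $A_1(\kappa(P))$. These sets are disjoint, since $W_0$ injects into $A_1(\kappa(P))$ by (a) and (M2). Condition (2) follows by applying $\partial_P$ to the equation $(c-w)x=0$.

By Lemma~\ref{lem:identity}, the element
\begin{equation}\label{eq:xi}
\xi:=c\otimes u-\sum_in_i\,w_i\otimes(s-s_i)
\end{equation}
lies in $Z_1(E)$. The divisor of $u$ is $\sum_in_i[s_i]$, and $s_i\in S_{w_i}$ by (b). Hence $J_{w_i}(\xi)=n_i\neq0$.

On the other hand, let $x\in k(f)^\times$. The automorphism $s\mapsto\zeta s$ fixes $f$ and $x$. So it permutes each $S_w$ and preserves the numbers $\lambda_P(x)$. Orbits of length $p$ contribute $0$ to their sum. A fixed closed point of degree prime to $p$ contains a fixed geometric point, so it is $0$ or $\infty$. There $\kappa(s)/\kappa(f)$ is totally ramified, and $p$ divides $v_P(x)$. Thus all $J_w$ vanish on the image of $\cN(k(f))$.
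\end{proof}

\begin{prop}\label{prop:twist}
Let $k$ be any field and $W\subseteq A_1(k)$ a subspace with $r_p\leq\dim W<\infty$. Let $d,s$ be indeterminates. Then there is a finite separable extension $E/k(d,s)$ such that $\cN(k(d,s))\to\cN(E)$ is not surjective.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:homotopy}, it suffices to find $E$ such that $\cN(k)\to\cN(E)$ is not surjective. After adjoining $p^{\text{th}}$ roots to $k$ and replacing $W$ by its image, we may assume that $W=W_0\oplus\FF_pc$ has dimension $r_p$. The field $k$ is infinite, as $\dim A_1(k)\geq2$.

Take $\kappa$ as in Lemma~\ref{lem:exist}(1), and put
\[
E:=\kappa(s)(y),\qquad cy^p=s^p-d .
\]
Let $Y$ be the regular projective curve over $\kappa$ with function field $E$.

We claim that every closed point $P$ of $Y$ has degree divisible by $p$. The symbol $\{c,d\}$ is non-zero in $A_2(\kappa)$, because its residue in $k'(\!(d)\!)$ is $c\neq0$ in $A_1(k')$. In $A_2(E)$ it equals $\{1-d/s^p,d/s^p\}=0$. Specializing at $P$ and taking the norm to $\kappa$ gives $\deg(P)\{c,d\}=0$, which proves the claim.

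Let $\cP$ be the set of closed points whose degree is not divisible by $p^2$, and let $\lambda_P:=(\deg(P)/p)\,v_P$. Let $S_w$ be the set of $P\in\cP$ with $c=w$ in $A_1(\kappa(P))$. If $P$ were in two of these sets, then a two-dimensional subspace of $A_1(\kappa)$ would vanish over $\kappa(P)$, and $p^2$ would divide $\deg(P)$. So the sets are disjoint. Conditions (1) and (2) of Lemma~\ref{lem:J} again follow from the degree formula and by taking residues. The resulting forms $J_w$ vanish on the image of $\cN(k)$, since constants have trivial divisor.

Since $c=s^p-d$ in $A_1(E)$, formula \eqref{eq:xi} defines an element $\xi\in Z_1(E)$. By (b), there is a single point $P_i$ of $Y$ over $s=s_i$, and its residue field is $\kappa(\sqrt[p]{w_i/c})$. It has degree $p$ and lies in $S_{w_i}$. The divisor of $u$ on $Y$ is $\sum_in_iP_i$. Hence $J_{w_i}(\xi)=n_i\neq0$.
\end{proof}

\section{The proofs of Theorem~\ref{thm:B} and Theorem~\ref{thm:C}}\label{sec:BC}

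\subsection{Proof of Theorem~\ref{thm:B}}
We first extend Corollary~\ref{cor:line} from the line to arbitrary curves.

\begin{prop}\label{prop:curve}
Let $k$ be Hilbertian, $W\subseteq A_1(k)$ a finite-dimensional subspace, and $K/k$ a regular function field in one variable. Suppose that $K/k$ has a place whose residue field $k_1$ is separable over $k$. Suppose further that $\cN(k_1)\to\cN(E)$ is not surjective for some finite separable extension $E/k_1$. Then $\spe_P$ is not surjective for infinitely many places $P$ of $K/k$.
\end{prop}
\begin{proof}
The function field $K_1:=Kk_1$ over $k_1$ has a place $O$ of degree $1$. By Riemann--Roch there is $t\in K_1$ with pole divisor $nO$, where $n$ is prime to $p$ and to the characteristic. Then $K_1/k_1(t)$ is separable of degree $n$. It is defined by a polynomial $g(T,Y)\in k_1[T,Y]$ that is monic in $Y$. This polynomial is irreducible over $E$, since $K_1/k_1$ is regular.

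For a $k$-embedding $\sigma$ of $E$ into a separable closure $k^s$, let $t^\sigma\in Kk^s$ be the corresponding conjugate of $t$. For $\sigma\neq\sigma'$ choose a non-zero polynomial $R_{\sigma,\sigma'}$ over $k^s$ with $R_{\sigma,\sigma'}(t^\sigma,t^{\sigma'})=0$. We look for $\theta\in E$ such that
\begin{itemize}
\item[(i)] $g(\theta,Y)$ is irreducible and separable over $E$;
\item[(ii)] $\sigma\theta\neq\sigma'\theta$ and $R_{\sigma,\sigma'}(\sigma\theta,\sigma'\theta)\neq0$ whenever $\sigma\neq\sigma'$.
\end{itemize}
Write $\theta=\sum_i\theta_i\omega_i$ in a $k$-basis of $E$. The $\sigma\theta$ are independent linear forms in the $\theta_i$. So (ii), and the separability in (i), are non-empty Zariski open conditions on $(\theta_i)$. Applying (H) to $g(\sum_iT_i\omega_i,Y)$, we find infinitely many such $\theta$.

Fix one of them. It defines a place $P_0$ of $k_1(t)$ with residue field $k_1(\theta)=E$. By (i), $P_0$ has a unique extension $P_1$ to $K_1$. This extension is unramified, and its residue field $E'$ is separable of degree $n$ over $E$. Let $P$ be the restriction of $P_1$ to $K$. Then $P_1/P$ is unramified and $E'=k(P)k_1$.

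We claim that $k(P)=E'$. Let $\tau,\tau'$ be $k$-embeddings of $E'$ into $k^s$ that agree on $k(P)$, and let $\sigma,\sigma'$ be their restrictions to $E$. Both define the same geometric point of the curve. At this point, $t^\sigma$ and $t^{\sigma'}$ take the values $\sigma\theta$ and $\sigma'\theta$. So $\sigma=\sigma'$ by (ii). Then $\tau$ and $\tau'$ agree on $k(P)k_1=E'$, which proves the claim.

Let $\xi\in\cN(E)$ lie outside the image of $\cN(k_1)$, and suppose that $\res_{E'/E}\xi=\spe_P\eta$ with $\eta\in\cN(K)$. Since $P_0$ is inert in $K_1$, specialization commutes with the norm. Thus
\[
n\xi=\cores_{E'/E}\spe_{P_1}(\res_{K_1/K}\eta)=\spe_{P_0}\bigl(\cores_{K_1/k_1(t)}\res_{K_1/K}\eta\bigr).
\]
By Lemma~\ref{lem:homotopy}, the right side lies in the image of $\cN(k_1)$. This is a contradiction, as $n$ is prime to $p$. So $\spe_P$ is not surjective. Each $P$ arises from only finitely many $\theta$, so there are infinitely many such places.
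\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
If $m>2$, we adjoin all but two elements of a separating transcendence basis to $k_0$. We then replace $k_0$ by its algebraic closure in $K$. So we may assume that $K/k_0$ is regular, and that either $m=2$, or $m=1$ with $k_0$ global and $p$ odd.

Choose a smooth model of $K/k_0$ and a closed point $x$ whose residue field $k_0'$ is separable over $k_0$. By (H), applied repeatedly to $Y^p-T$, there are subspaces of $A_1(k_0)$ of any finite dimension that inject into $A_1(k_0')$.

If $m=1$, put $k:=k_0$ and $k_1:=k_0'$. Choose $W\subseteq A_1(k)$ of dimension $2$ that injects into $A_1(k_1)$. By Proposition~\ref{prop:global}, applied to $k_1$, the hypotheses of Proposition~\ref{prop:curve} hold.

If $m=2$, let $x_1,x_2$ be regular parameters at $x$, and put $f:=x_1/x_2$ and $k:=k_0(f)$. The exceptional divisor of the blow-up of $x$ is a place of $K/k$ with residue field $k_1:=k_0'(f)$. This residue field is separable over $k$, so the place is a smooth point and $K/k$ is separable. The algebraic closure of $k$ in $K$ embeds into $k_1$, so it is a constant field extension of $k_0(f)$. It equals $k$ because $K/k_0$ is regular. Thus $K/k$ is regular.

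Choose $W_0\subseteq A_1(k_0)$ of dimension $r_p-1$ that injects into $A_1(k_0')$, and put $W:=W_0\oplus\FF_p\{f\}$. By Proposition~\ref{prop:line}, applied to $k_0'$, the hypotheses of Proposition~\ref{prop:curve} hold again.

In both cases $W$ has dimension $r_p$, injects into $A_1(K)$, and is unramified at all places of $K/k$. Infinitely many of these places have $\coker(\spe_P)\neq0$. By Theorem~\ref{thm:A}(1), the group $\rmH_{2,3}(A(K),A(K)/WA(K))$ is infinite-dimensional.

Finally, suppose that $A(K)$ is a filtered colimit of universally Koszul algebras $A^{(i)}$. Then $W$ lifts to $A^{(i)}_1$ for large $i$, and $Z(K)$ is the colimit of the corresponding syzygy modules. These are generated in degree $1$ by Lemma~\ref{lem:H23}. Hence so is $Z(K)$, a contradiction.
\end{proof}

\begin{exmp}
Let $p=3$ and $K=\QQ(\sqrt{-3})(t)$. The classes of $2$ and $3$ are independent in $A_1(\QQ(\sqrt{-3}))$. By Propositions~\ref{prop:global} and~\ref{prop:curve} and Theorem~\ref{thm:A}, the ideal that they generate in $\rmH^\bullet(G_K,\FF_3)$ has infinitely many minimal cubic relations.
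\end{exmp}

\subsection{Proof of Theorem~\ref{thm:C}}
We specialize to a rational function field over which $W$ is constant.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We may assume that $\zeta\in k_0$. Let $W$ be given, and suppose that $WA(K)$ is quadratic.

Choose a smooth affine model $X$ of $K/k_0$ that is finite \'etale over an open subset $U\subseteq\mathbb{A}^m_{k_0}$, and on which $W$ is represented by units. Adjoining $p^{\text{th}}$ roots of these units gives a connected finite \'etale cover $X'\to X$ with function field $K(\sqrt[p]{W})$. By (H) there is a rational point of $U$ whose fibre in $X'$ is connected. Let $x$ be the point of $X$ above it, and $k$ its residue field. Then $k/k_0$ is finite separable, and $W$ injects into $A_1(k)$.

The exceptional divisor of the blow-up of $x$ gives a discrete valuation of $K$ with residue field $k(t_1,\dots,t_{m-1})$. At this valuation $W$ is unramified, and it specializes to the constant subspace $W\subseteq A_1(k)$. We apply Theorem~\ref{thm:A}(2) to this valuation, and then to the valuations $t_{m-1}=0$, $t_{m-2}=0$, and so on. It follows that $W$ generates a quadratic ideal in $A(k(t_1,\dots,t_j))$ for every $j\leq m-1$.

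If $m\geq4$, the case $j=3$ contradicts Proposition~\ref{prop:twist} and Corollary~\ref{cor:line}. If $p$ is odd, $k_0$ is global and $m\geq2$, the case $j=1$ contradicts Proposition~\ref{prop:global} and Corollary~\ref{cor:line}.
\end{proof}

By a \emph{Koszul flag} we mean a well-ordered basis of $A_1$ whose initial segments generate ideals with linear resolutions.

\begin{cor}\label{cor:PBW}
Let $K$ be as in Theorem~\ref{thm:C}. Then $A(K)$ has no Koszul flag. It also has no commutative PBW basis in the sense of \cite[Sections 1.5 and 1.6]{Pos}.
\end{cor}
\begin{proof}
The first assertion is immediate. Suppose that there is a commutative PBW basis, and let $I$ be the ideal generated by the $r_p$ smallest generators. In the inverse lexicographical order, every monomial involving one of these generators precedes all monomials of the same degree that do not. Hence $\operatorname{gr}I$ is generated by a subset of the generators of the quadratic monomial algebra $\operatorname{gr}A(K)$. Such an ideal has a linear resolution \cite[Section 1.8]{Pos}. Then $I$ has one as well \cite[Section 1.3]{Pos}, contradicting Theorem~\ref{thm:C}.
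\end{proof}

\subsection{Proof of Corollary~\ref{cor:D}}
The positive half combines a known property of annihilators \cite[Section 6]{Pos} with the usual colon ideal argument \cite{Con,MPPT}. We give the details because $A_1(K)$ is infinite-dimensional.

\begin{proof}[Proof of Corollary~\ref{cor:D}]
A finitely generated field that is neither finite nor global is a separable extension of positive transcendence degree of a global field. So Theorem~\ref{thm:B} applies to it. For a finite field, $A(K)$ is an exterior algebra on one generator, which is universally Koszul.

Let $K$ be global and $A=A(K)$. Since $p$ is odd, $A_n=0$ for $n\geq3$ \cite[Theorem II.2.1]{BT}. Let $0\neq x\in A_1$ and $\gamma\in A_2$. At each place $v$ with $\gamma_v\neq0$ there is a local norm from $K(\sqrt[p]{x})\otimes_KK_v$ that is not a $p^{\text{th}}$ power: take $x$ if $x\neq0$ in $A_1(K_v)$, and any non-power otherwise. By weak approximation in $K(\sqrt[p]{x})$, there is a global norm $y$ with these local classes. Then $xy=0$, and $\gamma\in yA_1$ by \eqref{eq:split}.

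It follows that for every subspace $U\subseteq A_1$ and every $x\in A_1\setminus U$, the colon ideal $(UA:x)$ is generated in degree $1$. By well-ordering a basis of $U$, we write $UA$ as the union of a continuous chain of submodules. The successive quotients have the form $(A/I')(-1)$, with $I'$ generated in degree $1$.

We now show by induction on $i$ that $\rmH_i(A,UA)$ is concentrated in degree $i+1$ for all $U$. This is clear for $i=0$. For $i\geq1$, the space $\rmH_i(A,(A/I')(-1))\cong\rmH_{i-1}(A,I')(-1)$ is concentrated in degree $i+1$ by the induction hypothesis. The same then holds for $\rmH_i(A,UA)$, since homology commutes with directed unions.
\end{proof}

\begin{rem}
Our counterexamples have infinitely generated maximal pro-$p$ Galois group, so they say nothing about the finitely generated case of the conjecture in \cite{MPPT}. They also leave Positselski's Koszulity Conjecture and his Module Koszulity Conjecture~2 untouched. Indeed, $\cN=0$ if $\dim W=1$. For $p=2$ it also vanishes if $\dim W=2$, by the common slot lemma for quaternion algebras. So $r_p$ is the least number of generators for which the obstruction in Theorem~\ref{thm:A} can be non-zero. We do not claim that the bounds on $m$ in Theorem~\ref{thm:C} are optimal.
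\end{rem}

\end{document}
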